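\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\C{\mathcal C}
\newcommand\CC{\mathscr C}
\newcommand\F{\mathrel{\mathscr F}}
\newcommand\bd{\mathbf d}
\newcommand\br{\mathbf r}
\newcommand\bP{\mathbf P}
\newcommand\bC{\mathbf C}
\newcommand\bS{\mathbf S}
\newcommand\DRC{\mathbf{DRC}}
\newcommand\CPC{\mathbf{CPC}}
\newcommand\ve{\varepsilon}
\newcommand\pr{\bullet}
\newcommand\leql{\leq_\ell}
\newcommand\leqr{\leq_r}
\newcommand\corest{{\downharpoonleft}}
\newcommand\rest{{\downharpoonright}}
\newcommand\im{\operatorname{im}}
\newcommand\AND{\qquad\text{and}\qquad}
\newcommand\WHERE{\qquad\text{where}\qquad}
\newcommand\ax[1]{\textup{\textsf{(#1)}}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
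\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{A short proof of the categorical representation theorem for DRC-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
East, Fresacher, Azeef Muhammed and Stokes proved that DRC-semigroups and chained projection categories form isomorphic categories. We give a short, self-contained proof. The two sides of their coherence axiom are the two bracketings of a triple product whose outer factors are objects, and associativity of these special triples implies associativity in general. As a result, the semigroup axioms can be established before projection algebras are introduced, and the coherence axiom needs no separate verification in a semigroup.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

In a DRC-semigroup, each element $a$ has a domain $D(a)$ and a range $R(a)$, subject to four pairs of identities (see Definition~\ref{defn:DRC}). The class goes back to Lawson \cite{Lawson1991}, and its theory was developed by Stokes \cite{Stokes2015} and Jones \cite{Jones}. Among its members are the inverse semigroups, the Ehresmann semigroups and the regular $*$-semigroups. So is the monoid of real $n\times n$ matrices, where $D(a)$ and $R(a)$ are the orthogonal projections onto the column and row spaces of $a$.

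The Ehresmann--Nambooripad--Schein Theorem \cite{Lawson1998} recovers an inverse semigroup from an ordered groupoid, which retains a product $ab$ only when $R(a)=D(b)$. There are analogues for Ehresmann semigroups \cite{Lawson1991}, regular $*$-semigroups \cite{EA} and DRC-restriction semigroups \cite{DW}. Arbitrary DRC-semigroups were represented by Wang \cite{Wang} using generalised categories, and by Stokes \cite{Stokes2023} using categories on which the objects act from both sides. East, Fresacher, Azeef Muhammed and Stokes then gave a representation by categories with two orders. Their main result \cite[Theorem~7.1]{EFAS} is an isomorphism between the category $\DRC$ of DRC-semigroups and the category $\CPC$ of \emph{chained projection categories}.

Our aim is a simpler proof of this result, with the same categories and the same functors; it appears below as Theorem~\ref{thm:iso}. A chained projection category carries an everywhere-defined product $\pr$, and satisfies a coherence axiom $\lambda(p,b,s)=\rho(p,b,s)$ that involves six auxiliary projections. The proof in \cite{EFAS}, which is the only one we know of, computes with these projections three times: to show that $\lambda$ and $\rho$ are defined, to check the axiom in a semigroup, and to prove that $\pr$ is associative \cite[Lemma~5.16, Theorem~5.20 and Lemma~6.3]{EFAS}. We show instead, without assuming the axiom, that
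\[
\lambda(p,b,s)=(p\pr b)\pr s \AND \rho(p,b,s)=p\pr(b\pr s)
\]
for all objects $p,s$ and morphisms $b$. This one calculation serves all three purposes. It exhibits $\lambda$ and $\rho$ as morphisms; it makes the axiom automatic in a semigroup; and it gives associativity, because for formal reasons only triples of this shape need to be tested. Much of the supporting theory then becomes unnecessary. We use a single lemma on abstract projection algebras, and need neither the biordered structure of the chain category nor any intermediate functors.

The definitions and the product $\pr$ on a chained projection category are those of \cite{EFAS}, and the calculation just mentioned is adapted from the one in \cite[Lemma~6.3]{EFAS}. The principle that associativity follows once the left and right actions of the objects commute appears in the work of Lawson \cite{Lawson2021}, FitzGerald and Kinyon \cite{FK}, and Stokes \cite{Stokes2023}. The form closest to ours is due to Berger and Funk \cite[Section~2.3]{BF}, who introduced \emph{mediators} on ordered groupoids; Section~\ref{subsect:med} carries their notion and their argument over to biordered categories. What is new here is the use of the two displayed identities to obtain both directions of the theorem of \cite{EFAS}. No result from the literature is assumed in the proofs.

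The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sect:BC} defines a product on any biordered category with a mediator, and gives the test for associativity (Proposition~\ref{prop:assoc}).
\item Section~\ref{sect:DRC} shows that the associative products of this kind are exactly the DRC-semigroups (Propositions~\ref{prop:StoC} and~\ref{prop:CtoS}).
\item Section~\ref{sect:P} contains what we need about projection algebras and chains.
\item Section~\ref{sect:CPC} defines chained projection categories, and identifies the two sides of the coherence axiom (Proposition~\ref{prop:key}).
\item Section~\ref{sect:iso} deduces the isomorphism (Theorem~\ref{thm:iso}).
\end{itemize}

\section{Preliminaries on biordered categories}\label{sect:BC}

Section~\ref{subsect:BC} fixes notation, and Section~\ref{subsect:med} extends the composition of a biordered category to a total product.

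\subsection{Definitions and basic properties}\label{subsect:BC}

A small category $\C$ is regarded as its set of morphisms, and its object set $v\C$ as the set of identities. The domain and range of $a\in\C$ are $\bd(a)$ and $\br(a)$. Composition is from left to right, so $a\circ b$ exists when $\br(a)=\bd(b)$. Maps written to the right of their arguments are composed in the same direction.

\begin{defn}
A \emph{biordered category} is a small category $\C$ with partial orders $\leql$ and $\leqr$ that agree on $v\C$, where both are written $\leq$, such that:
\begin{itemize}
\item[\ax{B1}] $\bd$ and $\br$ preserve each order;
\item[\ax{B2}] if $a\leql b$ and $c\leql d$, then $a\circ c\leql b\circ d$ whenever both composites exist, and likewise for~$\leqr$;
\item[\ax{B3}] for objects $p\leq\bd(a)$ and $q\leq\br(a)$, there is exactly one morphism ${}_p\corest a\leql a$ with domain $p$, and exactly one morphism $a\rest_q\leqr a$ with range $q$.
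\end{itemize}
The morphisms in \ax{B3} are the \emph{left} and \emph{right restrictions} of $a$.
\end{defn}

Reversing composition, and interchanging $\bd$ with $\br$ and $\leql$ with $\leqr$, gives another biordered category. Each later definition has a similar left--right duality, and we prove only one statement from each dual pair.

For objects $q,t$, the uniqueness in \ax{B3} gives
\begin{equation}\label{eq:rest}
a\rest_{\br(a)}=a,\qquad q\rest_t=t,\qquad (a\rest_q)\rest_t=a\rest_t,\qquad (x\circ y)\rest_t=x\rest_{\bd(y\rest_t)}\circ y\rest_t,
\end{equation}
whenever the left sides are defined. It also shows that a functor preserving both orders preserves restrictions. Finally, the morphisms below $a$ in $\leql$ or $\leqr$ are precisely its left or right restrictions, so the two orders are determined by the restrictions and the order on objects.

\subsection{Mediators}\label{subsect:med}

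\begin{defn}[cf.~{\cite[Section~2.3]{BF}}]\label{defn:med}
A \emph{mediator} on a biordered category $\C$ is a map $m:v\C\times v\C\to\C$ such that, for all $p,q\in v\C$:
\begin{itemize}
\item[\ax{M1}] $\bd(m(p,q))\leq p$ and $\br(m(p,q))\leq q$;
\item[\ax{M2}] if $p\leq q$, then $m(p,q)=m(q,p)=p$.
\end{itemize}
The \emph{product} associated to $m$ is given, for all $a,b\in\C$, by
\[
a\pr b=a\rest_{\bd(g)}\circ g\circ{}_{\br(g)}\corest b, \WHERE g=m(\br(a),\bd(b)).
\]
\end{defn}

Fix a biordered category $\C$ with a mediator $m$ for the next two results.

\begin{lemma}\label{lem:pr}
Let $a,b,x,y\in\C$ and $p,q\in v\C$, with $\br(x)=\bd(y)$. Then
\begin{itemize}
\item[\textup{(i)}] $p\pr q=m(p,q)$ and $x\pr y=x\circ y$;
\item[\textup{(ii)}] $p\pr a={}_p\corest a$ if $p\leq\bd(a)$, and $a\pr q=a\rest_q$ if $q\leq\br(a)$;
\item[\textup{(iii)}] $(x\circ y)\pr b=x\rest_{\bd(y\pr b)}\circ(y\pr b)$ and $a\pr(x\circ y)=(a\pr x)\circ{}_{\br(a\pr x)}\corest y$.
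\end{itemize}
\end{lemma}

\begin{proof}
Restrictions of objects are objects, so $p\pr q=m(p,q)$. In the other products in (i) and (ii), the middle factor $g$ is the object $\br(x)$, $p$ or $q$, respectively, by \ax{M2}, and the formulae follow. For (iii), the products $(x\circ y)\pr b$ and $y\pr b$ have the same middle factor $g$, since $\br(x\circ y)=\br(y)$. Now apply the last identity of \eqref{eq:rest} with $t=\bd(g)$, noting that $\bd(y\rest_t)=\bd(y\pr b)$.
\end{proof}

\begin{prop}\label{prop:assoc}
The product $\pr$ is associative if and only if $(p\pr b)\pr s=p\pr(b\pr s)$ for all $b\in\C$ and $p,s\in v\C$.
\end{prop}

\begin{proof}
Let $a,b,c\in\C$, and put $p=\br(a)$, $s=\bd(c)$ and $w=(p\pr b)\pr s$. Applied to $a=a\circ p$ and to $c=s\circ c$, Lemma~\ref{lem:pr}(iii) gives
\[
a\pr b=a\rest_{\bd(p\pr b)}\circ(p\pr b) \AND (p\pr b)\pr c=w\circ{}_{\br(w)}\corest c.
\]
Applied to the first of these composites, and combined with \eqref{eq:rest}, it then gives
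\[
(a\pr b)\pr c=a\rest_{\bd(w)}\circ w\circ{}_{\br(w)}\corest c.
\]
Dually, $a\pr(b\pr c)$ is the same expression with $p\pr(b\pr s)$ in place of $w$. So the stated condition is sufficient, and it is clearly necessary.
\end{proof}

\section{DRC-semigroups}\label{sect:DRC}

After recalling some standard facts in Section~\ref{subsect:DRC}, we pass between DRC-semigroups and mediators in Section~\ref{subsect:CS}.

\subsection{Definitions and basic properties}\label{subsect:DRC}

\begin{defn}\label{defn:DRC}
A \emph{DRC-semigroup} is a semigroup $S$ with unary operations $D$ and $R$ such that, for all $a,b\in S$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\ax{DRC1} & D(a)a=a, & aR(a)=a,\\
\ax{DRC2} & D(ab)=D(aD(b)), & R(ab)=R(R(a)b),\\
\ax{DRC3} & D(ab)=D(a)D(ab)D(a), & R(ab)=R(b)R(ab)R(b),\\
\ax{DRC4} & R(D(a))=D(a), & D(R(a))=R(a).
\end{array}
\]
These are the objects of the category $\DRC$. Its morphisms, the \emph{DRC-morphisms}, are the semigroup homomorphisms that preserve $D$ and $R$.
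\end{defn}

By \ax{DRC4}, the maps $D$ and $R$ have a common image $\bP(S)$, which both fix pointwise. Its elements are the \emph{projections}. They are idempotents by \ax{DRC1}, and so are partially ordered by
\[
p\leq q \quad\Leftrightarrow\quad p=pq=qp.
\]
In these terms, \ax{DRC3} says that $D(ab)\leq D(a)$ and $R(ab)\leq R(b)$. For projections $p,q$ we thus have $D(pq)=D(pq)p$ and $R(pq)=qR(pq)$, and \ax{DRC1} yields
\begin{equation}\label{eq:pq}
D(pq)q=pR(pq)=D(pq)R(pq)=pq.
\end{equation}

\subsection{From DRC-semigroups to biordered categories, and back}\label{subsect:CS}

\begin{defn}
For a DRC-semigroup $S$, let $\C(S)$ have morphism set $S$ and object set $\bP(S)$, with $\bd=D$ and $\br=R$, and with $a\circ b=ab$ when $R(a)=D(b)$. Write $a\leql b$ if $a=pb$ for a projection $p\leq D(b)$, and $a\leqr b$ if $a=bq$ for a projection $q\leq R(b)$.
\end{defn}

\begin{prop}[cf.~{\cite[Proposition~3.11]{EFAS}}]\label{prop:StoC}
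If $S$ is a DRC-semigroup, then $\C(S)$ is a biordered category, with ${}_p\corest a=pa$ and $a\rest_q=aq$, whose objects are ordered as in $\bP(S)$. Moreover, $m(p,q)=pq$ is a mediator whose product is the multiplication of $S$.
\end{prop}

\begin{proof}
If $R(a)=D(b)$, then $D(ab)=D(aD(b))=D(aR(a))=D(a)$, and dually $R(ab)=R(b)$. So $\C(S)$ is a category.

If $a=pb$ with $p\leq D(b)$, then $D(a)=D(pD(b))=p$ and $R(a)\leq R(b)$. This gives \ax{B1} and \ax{B3}. It also gives antisymmetry, since $p=D(b)$ forces $a=b$. Reflexivity is \ax{DRC1}, and transitivity holds because $p(qc)=pc$ when $p\leq q$. On projections, $\leql$ is visibly $\leq$. For \ax{B2}, write $a=pb$ and $c=qd$, where $p\leq D(b)=D(bd)$ and $q=D(c)=R(a)$. Then $ac=aqd=ad=p(bd)\leql bd$.

Finally, \ax{M1} follows from \ax{DRC3}, and \ax{M2} from the definition of $\leq$. With $p=R(a)$ and $q=D(b)$, we have $a\pr b=aD(pq)\cdot pq\cdot R(pq)b=apqb=ab$.
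\end{proof}

\begin{prop}\label{prop:CtoS}
Let $\C$ be a biordered category with a mediator whose product is associative. Then $S=(\C,\pr,\bd,\br)$ is a DRC-semigroup, and $\C(S)=\C$ as biordered categories.
\end{prop}

\begin{proof}
Since $\pr$ extends $\circ$ by Lemma~\ref{lem:pr}(i), the category axioms give \ax{DRC1} and \ax{DRC4}. In the notation of Definition~\ref{defn:med}, put $t=\bd(a\pr b)=\bd(a\rest_{\bd(g)})$. This depends on $b$ only through $\bd(b)$, which gives \ax{DRC2}. Also $t\leq\bd(a)$, so $\bd(a)\pr t=t=t\pr\bd(a)$ by \ax{M2}, which gives \ax{DRC3}.

The categories $\C(S)$ and $\C$ coincide, again by Lemma~\ref{lem:pr}(i). Their objects carry the same order: $p\leq q$ in $\C$ implies $p=p\pr q=q\pr p$ by \ax{M2}, while $p=p\pr q$ implies $p=\br(p\pr q)\leq q$ by \ax{M1}. Their restrictions agree by Lemma~\ref{lem:pr}(ii), and hence so do their orders.
\end{proof}

\begin{rem}
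Thus DRC-semigroups are the same thing as biordered categories with a mediator satisfying the condition in Proposition~\ref{prop:assoc}. Our mediators differ from those of \cite{BF} in that we impose \ax{M2}, and do not ask that $m$ preserve order. The latter property fails for real $2\times2$ matrices: in either order, the elements below the identity matrix are exactly the projections, and these are not closed under multiplication.
\end{rem}

\section{Projection algebras}\label{sect:P}

A chained projection category specifies its mediator in two stages. A projection algebra gives the domain and range of $m(p,q)$, and a functor from a category of chains gives the morphism itself. These structures are recalled in Sections~\ref{subsect:P} and~\ref{subsect:chain}.

\subsection{Definitions and basic properties}\label{subsect:P}

The following notion is due to Jones \cite{Jones}; we use the unary axioms of \cite{EFAS}.

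\begin{defn}
A \emph{projection algebra} is a set $P$ with maps $\theta_p,\delta_p:P\to P$ ($p\in P$) such that, for all $p,q\in P$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\ax{P1} & p\theta_p=p, & p\delta_p=p,\\
\ax{P2} & p\theta_{q\theta_p}=q\theta_p, & p\delta_{q\delta_p}=q\delta_p,\\
\ax{P3} & \theta_q\theta_{q\theta_p}=\theta_q\theta_p, & \delta_q\delta_{q\delta_p}=\delta_q\delta_p,\\
\ax{P4} & \theta_p\delta_p=\theta_p, & \delta_p\theta_p=\delta_p,\\
\ax{P5} & \theta_{p\delta_q}\theta_p=\theta_q\theta_p, & \delta_{p\theta_q}\delta_p=\delta_q\delta_p.
\end{array}
\]
Write $p\leq q$ if $p=p\theta_q$, and write $p\F q$ if $p=q\delta_p$ and $q=p\theta_q$.
\end{defn}

Duality interchanges $\theta$ with $\delta$ and reverses $\F$. It leaves $\leq$ unchanged, by part (i) of the next lemma.

\begin{lemma}[cf.~{\cite[Section~4.1]{EFAS}}]\label{lem:P}
Let $P$ be a projection algebra, let $p,q\in P$, and put $p'=q\delta_p$ and $q'=p\theta_q$.
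\begin{itemize}
\item[\textup{(i)}] We have $\im(\theta_q)=\im(\delta_q)=\{t\in P:t\leq q\}$, and $t\theta_q=t\delta_q=q\theta_t=q\delta_t=t$ for $t\leq q$.
\item[\textup{(ii)}] We have $\theta_{p'}\theta_{q'}=\theta_p\theta_q$, $\ \delta_{q'}\delta_{p'}=\delta_q\delta_p$ and $p'\F q'$.
\item[\textup{(iii)}] If $p\F q$, then $t\F t\theta_q$ for all $t\leq p$, and $u\delta_p\F u$ for all $u\leq q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). By \ax{P4}, each of $\theta_q$ and $\delta_q$ fixes the image of the other pointwise. So they have a common image, which is the fixed set of both. For $t$ in this set, \ax{P2} gives $q\theta_t=q\theta_{t\theta_q}=t\theta_q=t$, and dually $q\delta_t=t$.

\medskip\noindent
(ii). By \ax{P5} we have $\theta_{p'}\theta_q=\theta_p\theta_q$. Evaluating at $p$, and using (i) and \ax{P1}, gives $p'\theta_q=q'$. Hence \ax{P3} gives $\theta_{p'}\theta_{q'}=\theta_{p'}\theta_q=\theta_p\theta_q$. Evaluating at $p$ again gives $p'\theta_{q'}=q'$. The remaining equalities are dual.

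\medskip\noindent
(iii). Applied to the pair $(t,p)$, parts (i) and (ii) give $\delta_t=\delta_t\delta_t=\delta_p\delta_t$. Thus $q\delta_t=q\delta_p\delta_t=p\delta_t=t$. Now apply (ii) to the pair $(t,q)$.
\end{proof}

A DRC-semigroup $S$ acts on its projections. Indeed, for $a\in S$ define $\tau_a:\bP(S)\to\bP(S)$ by $t\tau_a=R(ta)$. Then \ax{DRC2} gives
\begin{equation}\label{eq:tau}
\tau_a\tau_b=\tau_{ab}\qquad\text{for all $a,b\in S$.}
\end{equation}

\begin{lemma}[cf.~{\cite[Proposition~7.2]{Jones}}]\label{lem:PS}
If $S$ is a DRC-semigroup, then $\bP(S)$ is a projection algebra under $q\theta_p=R(qp)$ and $q\delta_p=D(pq)$, and its relation $\leq$ is the order of Section~\ref{subsect:DRC}.
\end{lemma}

\begin{proof}
Axiom \ax{P1} is clear. With $u=R(qp)\leq p$, axioms \ax{P2} and \ax{P4} read $R(pu)=u$ and $D(pu)=u$, and these hold as $pu=u$. Since $\theta_p=\tau_p$, axioms \ax{P3} and \ax{P5} follow from \eqref{eq:tau} and the equalities $qR(qp)=qp=D(qp)p$ of \eqref{eq:pq}. Finally, $p=R(pq)$ implies $p\leq q$ in $S$ by \ax{DRC3}, and the converse is clear.
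\end{proof}

\subsection{The chain category}\label{subsect:chain}

A \emph{path} in a projection algebra $P$ is a tuple $(p_1,\ldots,p_k)$ with $k\geq1$ and $p_1\F\cdots\F p_k$. The paths form the free category on the directed graph $(P,\F)$. The \emph{chain category} $\CC(P)$ is the quotient in which each loop $(p,p)$ is identified with the identity $p=(p)$, and the class of a path is written $[p_1,\ldots,p_k]$. For $t\leq p_1$ and $u\leq p_k$, put
\begin{align*}
{}_t\corest[p_1,\ldots,p_k]&=[t_1,\ldots,t_k], &&\text{where $t_1=t$ and $t_{i+1}=t_i\theta_{p_{i+1}}$,}\\
[p_1,\ldots,p_k]\rest_u&=[u_1,\ldots,u_k], &&\text{where $u_k=u$ and $u_i=u_{i+1}\delta_{p_i}$.}
\end{align*}
By Lemma~\ref{lem:P}, we have $t_i\leq p_i$ for all $i$, and $(t_1,\ldots,t_k)$ is a path. Its class does not depend on the chosen representative, since $p_i=p_{i+1}$ implies $t_i=t_{i+1}$. The dual statements hold for the~$u_i$.

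\section{Chained projection categories}\label{sect:CPC}

Section~\ref{subsect:CPC} collects the definitions from \cite[Section~5]{EFAS}, and Section~\ref{subsect:key} contains the main calculation.

\subsection{Definitions and basic properties}\label{subsect:CPC}

Let $\C$ be a biordered category whose object set $P$ is a projection algebra, and suppose the order on objects is the relation $\leq$ of $P$. For $a\in\C$, define maps $\Theta_a,\Delta_a:P\to P$ by
\[
t\Theta_a=\br({}_{t\theta_{\bd(a)}}\corest a) \AND t\Delta_a=\bd(a\rest_{t\delta_{\br(a)}}).
\]
By \ax{B1}, we have $t\Theta_a\leq\br(a)$ and $t\Delta_a\leq\bd(a)$.

\begin{defn}
Such a pair $(P,\C)$ is a \emph{projection category} if
\begin{itemize}
\item[\ax{C1}] $\Theta_{a\rest_q}=\Theta_a\theta_q$ and $\Delta_{{}_p\corest a}=\Delta_a\delta_p$ for all $a\in\C$, $p\leq\bd(a)$ and $q\leq\br(a)$.
\end{itemize}
An \emph{evaluation map} is a functor $\ve:\CC(P)\to\C$ that fixes each object and preserves left and right restrictions. A projection category together with an evaluation map is a \emph{weak chained projection category} $(P,\C,\ve)$.
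\end{defn}

In \cite{EFAS}, an evaluation map is asked to preserve the two orders, a chain being below another when it is a left (or right) restriction of it. This is the same condition, by the uniqueness in \ax{B3}. We will not need to know that $\CC(P)$ is itself biordered.

\begin{lemma}\label{lem:ve}
The evaluation maps of a projection category correspond bijectively to the families of morphisms $\ve[p,q]:p\to q$, indexed by the pairs $p\F q$, for which
\begin{equation}\label{eq:ve}
\ve[p,p]=p,\qquad {}_t\corest\ve[p,q]=\ve[t,t\theta_q] \AND \ve[p,q]\rest_u=\ve[u\delta_p,u]
\end{equation}
whenever $t\leq p$ and $u\leq q$.
\end{lemma}

\begin{proof}
By the construction of $\CC(P)$, the families satisfying the first equation correspond to the functors fixing each object. The other two equations say that restrictions of the generators $[p,q]$ are preserved. This extends to all chains by the last identity of \eqref{eq:rest} and its dual.
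\end{proof}

\begin{defn}\label{defn:CPC}
Let $(P,\C,\ve)$ be a weak chained projection category. Given $p,s\in P$ and $b\in\C$, put $q=\bd(b)$, $r=\br(b)$ and
\begin{align*}
e&=s\Delta_b\delta_p, & e_1&=s\Delta_b\delta_{p\theta_q}, & f_1&=s\delta_{p\Theta_b},\\
f&=p\Theta_b\theta_s, & f_2&=p\Theta_b\theta_{s\delta_r}, & e_2&=p\theta_{s\Delta_b}.
\end{align*}
Proposition~\ref{prop:key} will show that the following expressions are defined:
\begin{align*}
\lambda(p,b,s)&=\ve[e,e_1]\circ({}_{p\theta_q}\corest b)\rest_{f_1}\circ\ve[f_1,f],\\
\rho(p,b,s)&=\ve[e,e_2]\circ{}_{e_2}\corest(b\rest_{s\delta_r})\circ\ve[f_2,f].
\end{align*}
We call $(P,\C,\ve)$ a \emph{chained projection category} if it satisfies the coherence axiom
\begin{itemize}
\item[\ax{C2}] $\lambda(p,b,s)=\rho(p,b,s)$ for all $b\in\C$ and $p,s\in P$.
\end{itemize}
These are the objects of the category $\CPC$. A morphism $(P,\C,\ve)\to(P',\C',\ve')$, called a \emph{chained projection functor}, is a functor $\phi:\C\to\C'$ that preserves both orders and satisfies
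\[
(q\theta_p)\phi=(q\phi)\theta'_{p\phi},\qquad (q\delta_p)\phi=(q\phi)\delta'_{p\phi},\qquad (\ve[p_1,\ldots,p_k])\phi=\ve'[p_1\phi,\ldots,p_k\phi]
\]
for all $p,q\in P$ and all paths $(p_1,\ldots,p_k)$.
\end{defn}

\subsection{Coherence is associativity}\label{subsect:key}

Fix a weak chained projection category $(P,\C,\ve)$. By Lemma~\ref{lem:P}(ii), we may define
\begin{equation}\label{eq:m}
m(p,q)=\ve[q\delta_p,p\theta_q]\qquad\text{for $p,q\in P$.}
\end{equation}
This is a mediator, by Lemma~\ref{lem:P}(i) and $\ve[p,p]=p$. Let $\pr$ be its product.

\begin{prop}\label{prop:key}
For all $b\in\C$ and $p,s\in P$, the morphisms $\lambda(p,b,s)$ and $\rho(p,b,s)$ are defined, and
\[
\lambda(p,b,s)=(p\pr b)\pr s \AND \rho(p,b,s)=p\pr(b\pr s).
\]
\end{prop}

\begin{proof}
Keep the notation of Definition~\ref{defn:CPC}, and put $p'=q\delta_p$, $q'=p\theta_q$ and $b'={}_{q'}\corest b$. Then $\br(b')=p\Theta_b$, so straight from the definitions we have
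\[
p\pr b=\ve[p',q']\circ b' \AND b'\pr s=b'\rest_{f_1}\circ\ve[f_1,f].
\]
The domain of $b'\pr s$ is $s\Delta_{b'}=s\Delta_b\delta_{q'}=e_1$, by \ax{C1}. Lemma~\ref{lem:pr}(iii) and \eqref{eq:ve} therefore give
\[
(p\pr b)\pr s=\ve[p',q']\rest_{e_1}\circ(b'\pr s)=\ve[e_1\delta_{p'},e_1]\circ b'\rest_{f_1}\circ\ve[f_1,f].
\]
By Lemma~\ref{lem:P}, and since $s\Delta_b\leq q$, we have
\[
e_1\delta_{p'}=s\Delta_b\delta_{q'}\delta_{p'}=s\Delta_b\delta_q\delta_p=s\Delta_b\delta_p=e.
\]
So the composite just obtained is, factor by factor, the expression $\lambda(p,b,s)$.

Dualising, and exchanging $p$ with $s$, interchanges the two rows of projections in Definition~\ref{defn:CPC} and turns $\lambda$ into $\rho$. This gives the second assertion.
\end{proof}

Together with Proposition~\ref{prop:assoc}, this has the following consequence.

\begin{cor}\label{cor:C2}
A weak chained projection category satisfies \ax{C2} if and only if its product $\pr$ is associative. \qed
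\end{cor}

\section{The category isomorphism}\label{sect:iso}

To a DRC-semigroup $S$ we associate the triple $\bC(S)=(\bP(S),\C(S),\ve_S)$, where
\[
\ve_S[p_1,\ldots,p_k]=p_1\cdots p_k.
\]
To a chained projection category we associate the algebra $\bS(P,\C,\ve)=(\C,\pr,\bd,\br)$, where $\pr$ is the product of the mediator \eqref{eq:m}. On morphisms, both $\bC$ and $\bS$ leave the underlying map unchanged.

\begin{thm}[{\cite[Theorem~7.1]{EFAS}}]\label{thm:iso}
The assignments $\bC:\DRC\to\CPC$ and $\bS:\CPC\to\DRC$ are mutually inverse isomorphisms of categories.
\end{thm}

\begin{proof}
Propositions~\ref{prop:SC} and~\ref{prop:CS} below show that $\bC$ and $\bS$ are mutually inverse on objects. So it suffices to show that a map $\phi:S\to S'$ is a DRC-morphism if and only if it is a chained projection functor $\bC(S)\to\bC(S')$.

In $\bC(S)$, each of $\bd$, $\br$, $\circ$, $\theta$, $\delta$ and $\ve_S$ is given by a term in the operations of $S$, and the orders are defined by equations in these operations. Hence a DRC-morphism preserves them all. Conversely, a chained projection functor preserves $D=\bd$ and $R=\br$, as well as composition, restrictions and the mediator \eqref{eq:m}. It therefore preserves $\pr$, which is the semigroup multiplication by Proposition~\ref{prop:SC}.
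\end{proof}

\begin{prop}\label{prop:SC}
If $S$ is a DRC-semigroup, then $\bC(S)$ is a chained projection category, and $\bS(\bC(S))=S$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:StoC} and Lemma~\ref{lem:PS}, the category $\C(S)$ is biordered, its object set $\bP(S)$ is a projection algebra, and the orders on objects agree. By \eqref{eq:tau} we have $\Theta_a=\tau_{D(a)}\tau_a=\tau_a$. Hence $\Theta_{a\rest_q}=\tau_{aq}=\Theta_a\theta_q$, which is \ax{C1}.

The relation $p\F q$ says exactly that $pq$ is a morphism $p\to q$. These morphisms satisfy \eqref{eq:ve}, since $pp=p$, and since $t\cdot pq=tq=t\cdot R(tq)$ for $t\leq p$, by \eqref{eq:pq}. The evaluation map supplied by Lemma~\ref{lem:ve} is $\ve_S$, as projections are idempotent.

The mediator \eqref{eq:m} is now $m(p,q)=D(pq)R(pq)=pq$, again by \eqref{eq:pq}. So $\pr$ is the multiplication of $S$, by Proposition~\ref{prop:StoC}. In particular it is associative, and \ax{C2} holds by Corollary~\ref{cor:C2}.
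\end{proof}

\begin{prop}\label{prop:CS}
If $(P,\C,\ve)$ is a chained projection category, then $S=\bS(P,\C,\ve)$ is a DRC-semigroup, and $\bC(S)=(P,\C,\ve)$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:C2} and Proposition~\ref{prop:CtoS}, $S$ is a DRC-semigroup with $\C(S)=\C$. For $p,q\in P$, Lemma~\ref{lem:pr}(i) gives
\[
p\pr q=\ve[q\delta_p,p\theta_q].
\]
Taking domains and ranges shows that $\bP(S)=P$ as projection algebras. When $p\F q$, the same equation reads $\ve_S[p,q]=\ve[p,q]$, so $\ve_S=\ve$ by Lemma~\ref{lem:ve}.
\end{proof}

\end{document}
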